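\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Lefschetz properties of Solomon--Terao algebras]
{Multirestriction and Lefschetz properties of\\Solomon--Terao algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
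We show that in every dimension $\ell\ge4$ and every degree $d\ge2$ there is a hyperplane arrangement for which no form of degree $d$ gives a Solomon--Terao algebra with the weak Lefschetz property.
For quadratic forms the bound on $\ell$ is sharp.
Using multirestriction to modular flats, we prove that the strong Lefschetz property does hold, for a general form of any degree, for all supersolvable arrangements and all free arrangements in $3$-space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The coinvariant algebra of a Weyl group can be recovered from its reflection arrangement: its defining ideal is obtained by applying the logarithmic vector fields to the invariant quadratic form.
Abe, Maeno, Murai, and Numata~\cite{AMMN19} turned this observation into a construction that attaches Artinian algebras to every arrangement.
These algebras resemble cohomology rings in several respects, and one would like to know how far the resemblance goes.
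This article deals with the question whether they satisfy the hard Lefschetz theorem.

Let $\A$ be a central essential arrangement in a complex vector space $V$ of dimension $\ell$, and set $S=\Sym V^*$.
For $H\in\A$ we fix a defining form $\alpha_H\in V^*$.
We identify $S\otimes V$ with the module of derivations of $S$, graded by the degree of the coefficients.
If $\A$ carries multiplicities $k_H\ge1$, its module of logarithmic derivations is
\[
D(\A)=\{\theta\in S\otimes V\mid\theta(\alpha_H)\in\alpha_H^{k_H}S\text{ for all }H\in\A\}.
\]
Unless we speak of a multiarrangement, all $k_H$ are $1$.
In that case $D(\A)$ contains the Euler derivation $\chi$.
One calls $\A$ free if $D(\A)$ is a free module, and locally free if $D(\A)$ is locally free on $V\setminus\{0\}$.

The intersections of hyperplanes of $\A$, including $V$, are the flats of $\A$.
A flat $X$ is modular if $X+Y$ is a flat for every flat $Y$.
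For example, $V$, $0$, and all $H\in\A$ are modular.
The arrangement is supersolvable if $V$ has a complete flag of modular flats.

\begin{dfn}[\cite{AMMN19}]
Let $\A$ be a multiarrangement and $\eta\in S_d$, where $d\ge2$.
The Solomon--Terao algebra of $\A$ and $\eta$ is
\[
\ST(\A,\eta)=S/\fa(\A,\eta),\quad\fa(\A,\eta)=\{\theta(\eta)\mid\theta\in D(\A)\}.
\]
We call $\eta$ admissible if $\ST(\A,\eta)$ has finite dimension.
\end{dfn}

A general $\eta\in S_d$ is admissible.
Indeed, the values of $D(\A)$ at a point $p$ span the smallest flat containing $p$, so it suffices that the restriction of $\eta$ to each flat has no critical point other than $0$.

A finite-dimensional graded quotient $T$ of $S$ has the strong Lefschetz property if there is an $L\in S_1$ such that
\begin{equation}\label{eq:lef}
L^j\colon T_i\to T_{i+j}
\end{equation}
is injective or surjective for all $i$ and $j$.
It has the weak Lefschetz property if this is required for $j=1$ only.

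For Weyl arrangements and the invariant quadratic form, the strong Lefschetz property is the hard Lefschetz theorem for flag varieties, see \cite{Sta80}.
Abe, Horiguchi, Masuda, Murai, and Sato~\cite{AHMMS20} extended it to ideal subarrangements of Weyl arrangements, whose Solomon--Terao algebras are the cohomology rings of regular nilpotent Hessenberg varieties.
Other arrangements are taken up in \cite[\S5]{AMMN19}.
It is shown there, under tameness and Gorenstein hypotheses, that the strong Lefschetz property passes from one form $\eta$ to a general one.
This leaves open whether such a form exists.
Another feature of cohomology rings, a one-dimensional top degree, is the subject of the recent preprint \cite{CCZZ26}.

Our main result answers the existence question in the negative for arrangements at large, and in the affirmative for a class that contains all supersolvable ones.

\begin{thm}\label{main}
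Fix $d\ge2$.
\begin{enumerate}
\item[(a)] Let $\A$ be free, and assume that it has a chain of modular flats
\begin{equation}\label{eq:chain}
V=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_n=0,\quad\dim(X_{i-1}/X_i)\le2.
\end{equation}
Then $\ST(\A,\eta)$ has the strong Lefschetz property for general $\eta\in S_d$.
\item[(b)] For every $\ell\ge4$ there is a locally free arrangement $\A$ in $\CC^\ell$, defined over $\QQ$, such that $\ST(\A,\eta)$ fails the weak Lefschetz property for every admissible $\eta\in S_d$.
\item[(c)] Let $d=2$ and let $\eta$ be admissible.
If $\ell\le3$ then $\ST(\A,\eta)$ has the strong Lefschetz property.
If $\ell=4$ and $\A$ is free then it has the weak Lefschetz property.
\end{enumerate}
\end{thm}

Supersolvable arrangements are free by \cite{JT84}, so part (a) applies to all of them.
In particular, it covers the arrangements of chordal graphs and the full monomial arrangements.
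Using a chain $V\supset H\supset0$, it also covers every free arrangement in $3$-space.
No real structure and no underlying variety is needed.
By (b) and (c), the dimensions in which every arrangement has a quadratic form with a Lefschetz property, weak or strong, are exactly $\ell\le3$.

For (a) we degenerate $\ST(\A,\eta)$ into the tensor product of the algebras of a localization and of a multirestriction of $\A$.
For (b) we add $\ell$ hyperplanes to an extended Shi arrangement and write down a socle element of low degree.
Part (c) adapts methods of Harima, Migliore, Nagel, and Watanabe~\cite{HMNW03}.

We do not decide whether (a) holds for all free arrangements.
Their Solomon--Terao algebras are complete intersections, so a positive answer is predicted by the conjecture that Artinian complete intersections in characteristic $0$ have the strong Lefschetz property, see \cite{HMMNWW13}.
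Proposition~\ref{prp:deg} reduces this remaining case to free multiarrangements in one dimension less.

\section{Multirestriction to modular flats}

Let $X$ be a flat of codimension $r$, and set $R=\Sym(V/X)^*\subset S$.
The hyperplanes containing $X$ form a subarrangement $\A_X$, which induces an essential arrangement $\bar\A_X$ in $V/X$.
The remaining hyperplanes cut out the multirestriction
\[
\A^X=\{H\cap X\mid H\in\A\setminus\A_X\},\quad k_K=\#\{H\in\A\setminus\A_X\mid H\cap X=K\},
\]
which is a multiarrangement in $X$.
For $r=1$ it was introduced by Ziegler~\cite{Zie89}.

Since $S$ is flat over $R$, we have
\[
N_X:=\{\delta\in S\otimes(V/X)\mid\delta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A_X\}=S\otimes_RD(\bar\A_X).
\]
Restricting derivations from $S$ to $R$ defines a map of graded $S$-modules
\begin{equation}\label{eq:rho}
\rho_X\colon D(\A)\to N_X.
\end{equation}
If $\A$ is free then so is $\bar\A_X$ by \cite[Thm.~4.37]{OT92}, and $N_X$ is free of rank $r$.

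The behavior of freeness along modular flats was studied in \cite{JT84} and \cite{FP02}, and recently in \cite{Mod26}.
We claim no priority for the two statements of this section, but we give direct proofs in the form that we need.
The device of proving surjectivity by first confining the support of the cokernel is used for Ziegler's restriction map in \cite{Yos04} and \cite{Sch12}.

\begin{prp}\label{prp:onto}
If $\A$ is free and $X$ is modular then $\rho_X$ is surjective.
\end{prp}

\begin{proof}
For $r=0$ the target is zero, and for $r=1$ it is generated by $\rho_X(\chi)$.
So let $r\ge2$, and proceed by induction on $\ell$.

Let $0\ne p\in V$, let $Y$ be the smallest flat containing $p$, and set $Z=X+Y$.
Then $Z$ is a flat and $\A_Z=\A_X\cap\A_Y$.
After localizing at $p$, the module $D(\A)$ agrees with $D(\A_Y)$, and $N_X$ agrees with
\[
N'=\{\delta\in S\otimes(V/X)\mid\delta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A_Z\}.
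\]
The projection $V\to V/X$ maps the first of the exact sequences
\begin{gather*}
0\to S\otimes Y\to D(\A_Y)\to N_Y\to0,\\
0\to S\otimes(Z/X)\to N'\to N_Z\to0
\end{gather*}
to the second.
The map between the left terms is onto because $Z=X+Y$.
The map between the right terms arises by extension of scalars from the map $\rho_{Z/Y}$ of the free arrangement $\bar\A_Y$.
For every flat $Y'\supset Y$, the sum $Z+Y'=X+Y'$ is a flat containing $Y$, so $Z/Y$ is modular for $\bar\A_Y$.
As $\dim(V/Y)<\ell$, the right map is onto by induction.
Hence $\rho_X$ is surjective at $p$.

Thus the cokernel of $\rho_X$ is supported in $\{0\}$.
It is presented by an $r\times\ell$ matrix.
If it were nonzero, the maximal minors of this matrix would generate a proper ideal of height $\ell$.
But such an ideal has height at most $\ell-r+1<\ell$ by \cite{EN62}.
\end{proof}

Choose coordinates $x_1,\dots,x_r,y_1,\dots,y_s$ on $V$ such that $R=\CC[x]$.
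Then $X=\{x=0\}$ has the coordinate ring $\CC[y]$.

\begin{cor}\label{cor:basis}
If $\A$ is free and $X$ is modular then $D(\A)$ has a homogeneous basis $\theta_1,\dots,\theta_r,\xi_1,\dots,\xi_s$ with the following properties.
\begin{enumerate}
\item[(a)] The restrictions $\theta_i\vert_R$ form a basis of $D(\bar\A_X)$, and $\xi_j\vert_R=0$.
\item[(b)] The derivations $\bar\xi_j=\xi_j\vert_{x=0}$ of $\CC[y]$ form a basis of $D(\A^X)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{prp:onto}, the map \eqref{eq:rho} is a split surjection of graded free modules.
Lift a homogeneous basis of $D(\bar\A_X)$ to the $\theta_i$, and let the $\xi_j$ be a homogeneous basis of $\ker\rho_X$.
This gives (a).

Let $K\in\A^X$ be defined by $\beta(y)$.
The $k_K$ hyperplanes of $\A$ that cut out $K$ have equations $\alpha=\beta(y)+\lambda(x)$.
Each of these divides $\xi_j(\alpha)=\xi_j(\beta)$, hence so does their product.
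Setting $x=0$ shows that $\bar\xi_j\in D(\A^X)$.

By Saito's criterion \cite[Thm.~8]{Zie89}, logarithmic derivations of a multiarrangement form a basis exactly if their coefficient determinant is $\prod\alpha_H^{k_H}$, up to a nonzero constant.
The coefficient matrix of our basis is block triangular.
Applying the criterion to $\A$ and to $\bar\A_X$ therefore gives
\[
\det(\xi_i(y_j))=c\prod_{H\in\A\setminus\A_X}\alpha_H,\quad c\in\CC^*.
\]
Now set $x=0$ and apply the criterion to $\A^X$.
\end{proof}

\section{Degeneration of Solomon--Terao algebras}

We rely on two known facts, both of which require characteristic $0$.
\begin{enumerate}
\item[(L1)] Every Artinian graded quotient of a polynomial ring in at most two variables has the strong Lefschetz property \cite[Prop.~4.4]{HMNW03}.
\item[(L2)] If two Artinian graded complete intersections have the strong Lefschetz property then so does their tensor product, see \cite{Wat87} and \cite[Thm.~3.34]{HMMNWW13}.
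\end{enumerate}
We also need the following standard semicontinuity statement.

\begin{lem}\label{lem:open}
Let $f_1(\tau),\dots,f_\ell(\tau)\in S$ be forms of fixed positive degrees that depend polynomially on $\tau\in\CC^m$, and let $I(\tau)$ be the ideal they generate.
The set of all $\tau$ for which $S/I(\tau)$ is Artinian with the strong Lefschetz property is Zariski open.
\end{lem}

\begin{proof}
The quotient is Artinian on the open set where the resultant of the $f_i(\tau)$ is nonzero.
There it is a complete intersection, so its Hilbert function does not depend on $\tau$.
For fixed $L$, the rank of \eqref{eq:lef} equals
\[
\dim\bigl(L^jS_i+I(\tau)_{i+j}\bigr)-\dim I(\tau)_{i+j},
\]
which is then lower semicontinuous in $\tau$.
Only finitely many pairs $(i,j)$ matter, so the set where $L$ is a strong Lefschetz element is open.
Take the union over all $L$.
\end{proof}

The next result is the main step towards Theorem~\ref{main}(a).
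Its counterpart for free extensions of Artinian algebras is due to Harima and Watanabe~\cite{HW03}, and the view of such extensions as deformations of tensor products is taken in \cite{IMM22}.
Here the product structure appears in a limit of the forms $\eta$.

\begin{prp}\label{prp:deg}
Let $\A$ be free and let $0\ne X\ne V$ be a modular flat.
Assume that there are admissible forms $\eta'\in\CC[x]_d$ and $\eta''\in\CC[y]_d$ such that $\ST(\bar\A_X,\eta')$ and $\ST(\A^X,\eta'')$ have the strong Lefschetz property.
Then $\ST(\A,\eta)$ has the strong Lefschetz property for general $\eta\in S_d$.
\end{prp}

\begin{proof}
Take a basis as in Corollary~\ref{cor:basis}.
Set $e_i=\deg\theta_i+d-1$, and choose an integer $N>\max_ie_i$.
For $t\in\CC$, let
\[
\eta_t=\eta'+t^N\eta'',
\]
and let $\sigma_t$ be the endomorphism of $S$ given by $x\mapsto tx$, $y\mapsto y$.
Consider the forms
\begin{align*}
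f_i(t)&=\theta_i(\eta')+t^{N-e_i}\sigma_t(\theta_i(\eta'')),&i&=1,\dots,r,\\
g_j(t)&=\sigma_t(\xi_j(\eta'')),&j&=1,\dots,s.
\end{align*}
They depend polynomially on $t$, and we denote by $I(t)$ the ideal they generate.

We have $\theta_i(\eta')\in\CC[x]_{e_i}$ and $\xi_j(\eta')=0$.
Hence
\[
\sigma_t(\theta_i(\eta_t))=t^{e_i}f_i(t),\quad\sigma_t(\xi_j(\eta_t))=t^Ng_j(t).
\]
For $t\ne0$ the map $\sigma_t$ is an automorphism, and therefore
\begin{equation}\label{eq:gen}
S/I(t)\cong\ST(\A,\eta_t).
\end{equation}
On the other hand, $f_i(0)=\theta_i(\eta')$ and $g_j(0)=\bar\xi_j(\eta'')$.
By Corollary~\ref{cor:basis}, this means that
\begin{equation}\label{eq:spec}
S/I(0)=\ST(\bar\A_X,\eta')\otimes\ST(\A^X,\eta'').
\end{equation}
Both factors are complete intersections, so \eqref{eq:spec} has the strong Lefschetz property by (L2).
By Lemma~\ref{lem:open}, the algebra \eqref{eq:gen} is Artinian with the same property for some $t\ne0$.
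Finally, apply Lemma~\ref{lem:open} to the forms $\theta_i(\eta)$ and $\xi_j(\eta)$, with parameter $\eta\in S_d$.
The resulting open set contains $\eta_t$, so it is dense.
\end{proof}

\begin{thm}
Part \textup{(a)} of Theorem~\ref{main} holds.
\end{thm}

\begin{proof}
We use induction on the length $n$ of \eqref{eq:chain}.
If $n=1$ then $\ell\le2$ and (L1) applies.
Otherwise let $X=X_{n-1}$.
The arrangement $\bar\A_X$ is free, and the flats $X_i/X$, $i\le n-1$, form a chain of modular flats for it as in \eqref{eq:chain}.
So the induction hypothesis provides $\eta'$.
As $\dim X\le2$, any admissible $\eta''$ will do by (L1).
Now Proposition~\ref{prp:deg} applies.
\end{proof}

\section{Socle elements of low degree}

Fix $\ell\ge4$ and $k\ge1$, and set $h=k\ell$.
The cone $\B$ over the extended Shi arrangement of type $A_{\ell-1}$ consists of the hyperplanes
\[
z=0,\qquad u_i-u_j=cz\quad(1\le i<j\le\ell,\ c\in\ZZ,\ -k<c\le k)
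\]
in the $\ell$-dimensional space $V$ whose dual is spanned by $z$ and the $u_i-u_j$.
It is free with exponents $1,h,\dots,h$, see \cite{Ath98} and \cite{Yos04}.
Since $D(\B)$ is the direct sum of $S\chi$ and the submodule annihilating $z$, this means that
\begin{equation}\label{eq:shi}
D(\B)=S\chi\oplus(S\otimes G),\quad G=\{\theta\in D(\B)_h\mid\theta(z)=0\},\quad\dim G=\ell-1.
\end{equation}

We pass to the coordinates
\[
x_i=u_i-u_{i+1}+kz\quad(i<\ell),\qquad x_\ell=u_\ell-u_1+(k+1)z,
\]
which satisfy $x_1+\dots+x_\ell=(h+1)z$.
For a nonempty proper cyclic interval $J\subset\ZZ/\ell$, write $x_J=\sum_{i\in J}x_i$.
Then $\B$ consists of $z=0$ and the hyperplanes
\begin{equation}\label{eq:cyc}
x_J=mz,\quad m\in\ZZ,\quad k(|J|-1)<m\le k(|J|+1).
\end{equation}
Each of them is listed twice, once for $J$ and once for its complement.
In particular, $\B$ is invariant under cyclic permutations of the $x_i$.
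Note that $1\le m\le h$ in \eqref{eq:cyc}.
The arrangement in Theorem~\ref{main}(b) will be
\[
\A=\B\cup\bigl\{\{x_1=0\},\dots,\{x_\ell=0\}\bigr\}
\]
for large $k$.

Adding the first $\ell-1$ of these hyperplanes preserves freeness by a result of Abe and Terao~\cite{AT15}.
Adding all $\ell$ of them has the following effect.
The linear independence in the proof is established as in the multiple addition theorem of \cite{ABCHT16}.

\begin{lem}\label{lem:shi}
There is a basis $\xi_1,\dots,\xi_{\ell-1}$ of $G$ such that, for $a_1,\dots,a_{\ell-1}\in S$,
\begin{equation}\label{eq:crit}
\sum_{i<\ell}a_i\xi_i\in D(\A)\iff x_i\mid a_i\text{ for all }i<\ell\text{ and }x_\ell\mid\sum_{i<\ell}a_i.
\end{equation}
Setting $\xi_\ell=0$, the module $D(\A)$ is generated by $\chi$ and the $x_ix_j(\xi_i-\xi_j)$, $i<j$.
Up to a shift of degrees, $D(\A)/S\chi$ is the module of syzygies of $x_1,\dots,x_\ell$.
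In particular, $\A$ is locally free.
\end{lem}

\begin{proof}
Let $\theta\in G$.
By \eqref{eq:cyc} for $J=\{1\}$, the form $\theta(x_1)$ is divisible by $\prod_{m=1}^{2k}(x_1-mz)$, and hence by $z^{2k}$ modulo $x_1$.
Now let $J=\{2,\dots,q+1\}$ with $1\le q\le\ell-2$, and let $kq<m\le k(q+1)$.
Then both $x_J=mz$ and $x_1+x_J=mz$ belong to $\B$.
Taking the difference shows that $\theta(x_1)$ is divisible by $x_J-mz$ modulo $x_1$.
These $k(\ell-2)$ linear forms and $z$ are pairwise non-proportional modulo $x_1$.
Their product, with $z$ taken $2k$ times, is a form $b_1$ of degree $h$ that is nonzero modulo $x_1$ and divides $\theta(x_1)$ modulo $x_1$.
By cyclic symmetry we obtain forms $b_1,\dots,b_\ell$ of degree $h$ and linear functionals $\varphi_1,\dots,\varphi_\ell$ on $G$ such that
\begin{equation}\label{eq:phi}
\theta(x_i)\equiv\varphi_i(\theta)b_i\mod x_i.
\end{equation}
Extending the $\varphi_i$ linearly over $S$, the congruence \eqref{eq:phi} holds for all $\theta\in S\otimes G$.
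So such a $\theta$ lies in $D(\A)$ exactly if $x_i\mid\varphi_i(\theta)$ for all $i$.

Fix $j$, and let $p$ be the point with $z=1$ and $x_i=0$ for all $i\ne j$.
Each $x_J(p)$ is $0$ or $h+1$, so $p$ lies on no hyperplane of $\B$.
By \eqref{eq:shi} and Saito's criterion, evaluation at $p$ maps $G$ isomorphically onto $\ker z$.
The $x_i$, $i\ne j$, are coordinates on $\ker z$.
Evaluating \eqref{eq:phi} at $p$ thus shows that the $\varphi_i$, $i\ne j$, form a basis of $G^*$.

Hence the $\varphi_i$ satisfy a single linear relation, and all its coefficients are nonzero.
After rescaling the $b_i$, it reads $\varphi_1+\dots+\varphi_\ell=0$.
The basis $\xi_1,\dots,\xi_{\ell-1}$ dual to $\varphi_1,\dots,\varphi_{\ell-1}$ then satisfies \eqref{eq:crit}.
Moreover, $\theta\mapsto(\varphi_i(\theta)/x_i)_i$ identifies the complement $D(\A)\cap(S\otimes G)$ of $S\chi$ with the syzygies of $x_1,\dots,x_\ell$.
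The Koszul syzygies correspond to the $x_ix_j(\xi_i-\xi_j)$.
\end{proof}

Let $\eta\in S_d$ be admissible for $\A$.
Set $\eta_i=\partial\eta/\partial x_i$ and $w_i=\xi_i(\eta)$, so that $w_i\in S_{h+d-1}$ and $w_\ell=0$.
By Lemma~\ref{lem:shi},
\begin{equation}\label{eq:ideal}
\fa(\A,\eta)=\bigl(\eta,\ x_ix_j(w_i-w_j)\ \big|\ 1\le i<j\le\ell\bigr).
\end{equation}

\begin{prp}\label{prp:socle}
The form
\[
g=\sum_{i=1}^\ell x_i\eta_iw_i\in S_{h+2d-1}
\]
defines a nonzero element of $\ST(\A,\eta)$ that is annihilated by all linear forms.
\end{prp}

\begin{proof}
By Euler's relation $\sum_ix_i\eta_i=d\cdot\eta$ and \eqref{eq:ideal}, we have
\[
x_jg=\sum_{i=1}^\ell\eta_i\,x_ix_j(w_i-w_j)+d\cdot x_jw_j\eta\in\fa(\A,\eta)
\]
for every $j$.
It remains to show that $g\notin\fa(\A,\eta)$.

Admissibility has two consequences.
First, no $x_i$ divides $\eta$, because otherwise $\fa(\A,\eta)\subset x_iS$.
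Second, the $\ell$ forms $\eta,w_1,\dots,w_{\ell-1}$ generate the ideal $\fa(\B,\eta)\supset\fa(\A,\eta)$ of finite colength.
So they form a regular sequence in any order.

Suppose that $g\in\fa(\A,\eta)$.
Then there are forms $a_i\in S_d$ satisfying the conditions in \eqref{eq:crit} such that
\[
\sum_{i<\ell}(x_i\eta_i-a_i)w_i\in\eta S.
\]
By regularity, each coefficient $x_i\eta_i-a_i$ lies in the ideal generated by $\eta$ and the $w_j$.
It has degree $d<h+d-1$, so it is a constant multiple of $\eta$.
It is also divisible by $x_i$, so it vanishes.
But then
\[
\sum_{i<\ell}a_i=d\cdot\eta-x_\ell\eta_\ell
\]
is not divisible by $x_\ell$, in contradiction to \eqref{eq:crit}.
\end{proof}

\begin{thm}\label{thm:b}
Part \textup{(b)} of Theorem~\ref{main} holds for the above arrangement $\A$ whenever
\begin{equation}\label{eq:bound}
k\ell+2d\ge\binom\ell2\binom{\ell+d-2}{\ell-1}.
\end{equation}
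\end{thm}

\begin{proof}
The arrangement is defined over $\QQ$, and it is locally free by Lemma~\ref{lem:shi}.
Let $\eta$ be admissible and $L\in S_1$.
By Proposition~\ref{prp:socle}, the map
\begin{equation}\label{eq:fail}
L\colon\ST(\A,\eta)_{h+2d-1}\to\ST(\A,\eta)_{h+2d}
\end{equation}
is not injective.

The ring $S/(L,\eta)$ has Krull dimension at least $\ell-2\ge2$.
It therefore contains two algebraically independent linear forms, and its part of degree $h+2d$ has dimension at least $h+2d+1$.
By \eqref{eq:ideal}, the cokernel of \eqref{eq:fail} is the quotient of this part by the multiples of $\binom\ell2$ forms of degree $h+d+1$.
These multiples span a space of dimension at most $\binom\ell2\dim S_{d-1}$, which is the right hand side of \eqref{eq:bound}.
Hence \eqref{eq:fail} is not surjective either.
\end{proof}

The bound \eqref{eq:bound} is not optimal.
For $\ell=4$ and $d=2$ one can take $k=1$, which gives an arrangement of $17$ hyperplanes.
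Indeed, by Lemma~\ref{lem:shi} the torsion-free module $M=D(\A)/S\chi$ then has $\dim M_6=6$ and $\dim M_7=20$, so $\dim(M/LM)_7=14$ for $L\ne0$.
This is less than $17\le\dim(S/(L,\eta))_8$, so \eqref{eq:fail} is again not surjective.

\section{Quadratic forms in low dimension}

In this section, $\eta$ is an admissible quadratic form.
It is nondegenerate, because $\fa(\A,\eta)$ is contained in its Jacobian ideal.

\begin{prp}\label{prp:three}
If $\ell\le3$ then $\ST(\A,\eta)$ has the strong Lefschetz property.
\end{prp}

\begin{proof}
By (L1) we may assume that $\ell=3$.
Then $S/(\eta)$ is the subring of even forms in $\CC[u,v]$.
Since $\eta=\chi(\eta)/2\in\fa(\A,\eta)$, the algebra $\ST(\A,\eta)$ is a quotient of this subring.
Let $I\subset\CC[u,v]$ be the ideal generated by the image of $\fa(\A,\eta)$.
Its generators have even degree, so
\[
\ST(\A,\eta)_i=(\CC[u,v]/I)_{2i}.
\]
By (L1), $\CC[u,v]/I$ has a strong Lefschetz element.
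Its square is one for $\ST(\A,\eta)$.
\end{proof}

For $\ell=4$ we transfer the syzygy bundle argument of \cite{HMNW03} from the plane to a quadric surface.

\begin{prp}\label{prp:four}
If $\ell=4$ and $\A$ is free then $T=\ST(\A,\eta)$ has the weak Lefschetz property.
\end{prp}

\begin{proof}
As $\chi$ is part of a basis of $D(\A)$, the ideal $\fa(\A,\eta)$ is generated by a regular sequence $\eta,f_1,f_2,f_3$.
Let $e_1\le e_2\le e_3$ be the degrees of the $f_i$, set $e=e_1+e_2+e_3$, and let $L\in S_1$ be general.

Assume first that $e_3\ge e_1+e_2$.
The form $L$ is a nonzerodivisor on $S/(\eta,f_1,f_2)$, and $S/(\eta,f_1,f_2,L)$ vanishes in degrees at least $e_1+e_2$.
So $L\colon T_{j-1}\to T_j$ is injective for $j<e_3$ and surjective for $j\ge e_1+e_2$.
This covers all $j$.

Now let $e_3<e_1+e_2$.
On the quadric $Q=\{\eta=0\}\cong\PP^1\times\PP^1$, the Koszul complex of the $f_i$ splits into exact sequences
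\begin{gather}
\label{eq:k1}0\to\E\to\bigoplus_i\OO_Q(-e_i)\to\OO_Q\to0,\\
\label{eq:k2}0\to\OO_Q(-e)\to\bigoplus_{i<j}\OO_Q(-e_i-e_j)\to\E\to0,
\end{gather}
where $\E$ is a bundle of rank $2$.
By \eqref{eq:k1}, we have $T_j=H^1(\E(j))$.
Restriction to the conic $C=Q\cap\{L=0\}\cong\PP^1$ gives exact sequences
\[
H^0(\E(j)\vert_C)\to T_{j-1}\overset{L}{\to}T_j\to H^1(\E(j)\vert_C).
\]
Write $\E\vert_C=\OO_{\PP^1}(a)\oplus\OO_{\PP^1}(b)$ with $a\ge b$ and $a+b=-2e$.
If $a=b$ then one of the two outer terms vanishes for each $j$, and we are done.
Suppose therefore that $a>b$.
By parity, $a-b\ge2$.

We use the Grauert--M\"ulich argument, see \cite[II.2.1]{OSS80}.
Let $U$ be the open set of smooth plane sections of $Q$ with this splitting type.
Let $F\subset Q\times U$ be the incidence variety and $\pi\colon F\to Q$ the projection.
The summands $\OO_{\PP^1}(a)$ form a line subbundle $\LL\subset\pi^*\E$.
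Along each $C\in U$, the relative tangent bundle $\mathcal{T}_\pi$ is the kernel $\OO_{\PP^1}(-1)^2$ of the evaluation map of $\OO_{\PP^1}(2)$.
Since $b-a\le-2$, the second fundamental form
\[
\mathcal{T}_\pi\to\Hom(\LL,\pi^*\E/\LL)
\]
vanishes.
The fibers of $\pi$ are open subsets of planes.
So $\LL$ is constant along them, and it descends to the open set $\pi(F)$.
The complement of $\pi(F)$ misses the ample curve $C$, hence is finite.
We thus obtain a nonzero map $\OO_Q(-m,-n)\to\E$ with
\[
m+n=-a<e.
\]
By \eqref{eq:k1}, both $m$ and $n$ are positive, and hence both are less than $e$.
Therefore $H^1(\OO_Q(m-e,n-e))=0$, and the map lifts to the middle term of \eqref{eq:k2}.
This forces $m+n\ge2(e_1+e_2)>e$, a contradiction.
\end{proof}

Propositions~\ref{prp:three} and \ref{prp:four} prove part (c), which completes the proof of Theorem~\ref{main}.

\end{document}
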